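\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\begin{center}
\Large\textbf{A Short Proof of the Optimality of Gradual and Spiral Paths\\ for Symmetric Reflected Brownian Motion in the Octant}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the large deviations variational problem for semimartingale reflected Brownian motion (SRBM) in $\R^3_+$ with rotationally symmetric data and identity covariance. Liang and Hasenbein proved, under a condition on the reflection matrix, that an optimal path can be found among gradual paths and classic spirals. We give a short, self-contained proof based on one inequality: the cost of a path is at least an explicit constant times the increase in the sum of its coordinates. The proof covers all stable data of this kind with a non-negative reflection matrix, and it determines which of the two path types occurs.
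\end{abstract}


\section{Introduction and Main Results}

This paper concerns the cheapest way for a semimartingale reflected Brownian motion (SRBM) in the octant to travel from the origin to a distant point. Such processes approximate heavily loaded queueing networks, and the least cost is expected to give the rate of decay of their stationary distributions. That connection has been proved for some classes of reflection matrices by Majewski \cite{maj} and by Dupuis and Ramanan \cite{dr}. Our subject is the deterministic variational problem alone.

In the quadrant the problem was solved by Avram, Dai, and Hasenbein \cite{adh} and by Harrison and Hasenbein \cite{hh}, and two linear segments always suffice. The octant allows much more. An optimal path with five segments appears in \cite{dr}, and El Kharroubi et al.\ \cite{kytb} found data for which a path spiraling around the boundary is cheaper than a gradual competitor. Liang and Hasenbein \cite{lh} obtained a classification for \emph{rotationally symmetric} data. When the covariance matrix $\Gamma$ is the identity, this means that the drift and the reflection matrix are
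\begin{equation}\label{eq:data}
\theta=\theta_0\begin{pmatrix}1\\1\\1\end{pmatrix},
\qquad
R=\begin{pmatrix}1&r_2&r_1\\ r_1&1&r_2\\ r_2&r_1&1\end{pmatrix}.
\end{equation}
Their Theorem 1 asserts that if $\theta_0<0$ and their Condition 1 holds, then some optimal path is gradual or is a classic spiral. Condition 1 requires $r_1>r_2\ge0$, $r_1+r_2<2$, and a further polynomial inequality in $r_1$ and $r_2$.

We prove the following sharper form of that theorem. The path types are defined in Section~\ref{sec:vp}.

\begin{theorem}\label{thm:main}
Consider the variational problem with $\Gamma$ the identity and data \eqref{eq:data}, where $\theta_0<0$, $r_1,r_2\ge0$, and $r_1+r_2<2$.
\begin{itemize}
\item[(a)] If $\max(r_1,r_2)\le1$, then every point of $\R^3_+$ has a gradual optimal path.
\item[(b)] If $\max(r_1,r_2)>1$, then every nonzero boundary point has an optimal path which is a classic spiral. Every interior point has an optimal path which is either a single segment, hence gradual, or a classic spiral completed by one segment into the interior.
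\end{itemize}
\end{theorem}

Part (a) is proved in Section~\ref{sec:gradual} and part (b) in Section~\ref{sec:spiral}. A spiral never leaves the boundary, so the final segment in (b) must also be understood in the statement of \cite{lh}. The proof gives the cost of reaching an axis as well.

\begin{corollary}\label{cor:cost}
Let $s=r_1+r_2$. Under the hypotheses of Theorem~\ref{thm:main}, the least cost of reaching a coordinate unit vector is
\[
|\theta_0|\,\frac{2(1-r_1r_2)}{1+s+s^2-r_1r_2}\quad\text{in case (a)},
\qquad
|\theta_0|\,\frac{2(2-s)}{2+s^2}\quad\text{in case (b)}.
\]
In case (b), no gradual path to that point is optimal.
\end{corollary}

The argument in \cite{lh} begins with an optimal path made of finitely or countably many segments. It then excludes the unwanted patterns in turn: bad faces, switchbacks, crossings of the interior, and two families of exotic spirals. We do not classify paths. We show that every path pays at least a constant $c$ for each unit of increase in the sum of its coordinates. In case (b) a spiral pays exactly $c$, which settles all boundary points at once. In case (a) the axes do so, and one projection argument handles the two-dimensional faces. The existence of optimal paths is proved along the way, and no result of the papers cited here is assumed.

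Several ingredients come from earlier work. The elementary path properties of Section~\ref{sec:prelim}, and the practice of cutting a path at its last visit to a face, are standard; see \cite{adh}. Our lower bound is a subsolution argument. Its closest precedent is in Leder, Liu, and Wang \cite{llw}, who, for $M$-matrix reflection, rescale the sum of the coordinates by its least unit cost over all faces in order to design simulation algorithms. The vectors that certify our bound lie on the ellipse studied by Dai, Miyazawa, and Wu \cite{dmw}, and $p^1$ below is one of their ray points. General formulas for the cost of one reflected segment are in \cite{kytb}. Finally, the threshold $\max(r_1,r_2)=1$ was anticipated by Farlow \cite{far}, whose evidence for it is reported in the introduction of \cite{lh}. What we add is that, for the data \eqref{eq:data}, the linear bound is attained on the axes, and that this fact yields the whole theorem.

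Sections~\ref{sec:vp} and~\ref{sec:prelim} contain definitions and elementary facts. The lower bound is in Section~\ref{sec:bound}. Sections~\ref{sec:gradual} and~\ref{sec:spiral} treat gradual and spiral paths, and the Appendix verifies the algebraic identities.

\section{The Variational Problem}\label{sec:vp}

We write $u\cdot v$ and $\|v\|$ for the Euclidean inner product and norm, $e_1,e_2,e_3$ for the coordinate vectors, $\one=(1,1,1)'$, and $R_i$ for the $i$th column of $R$. Inequalities between vectors hold coordinate by coordinate. The faces of the octant are the origin, the three axes, the three sets $F_i=\{v\in\R^3_+:v_i=0\}$, and the octant itself.

\begin{definition}[The Skorohod Problem]
A \emph{feasible triple} on $[0,T]$ consists of continuous functions $x,y,z:[0,T]\to\R^3$, with $x$ absolutely continuous and $\dot x$ square integrable, such that
\[
z=x+Ry\ge0,\qquad y(0)=0,\qquad y\text{ is non-decreasing},\qquad \int_0^T z_i\,dy_i=0\quad(i=1,2,3).
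\]
Its \emph{cost} is $\frac12\int_0^T\|\dot x(t)-\theta\|^2\,dt$.
\end{definition}

\begin{definition}[The Variational Problem]
For $v\in\R^3_+$, let $I(v)$ be the infimum of the cost over all $T\ge0$ and all feasible triples with $z(0)=0$ and $z(T)=v$. If a triple attains the infimum, its component $z$ is an \emph{optimal path} to $v$.
\end{definition}

This is the problem of \cite{lh}, since a triple can be held constant after time $T$. We do not need $x$ to determine $y$ and $z$.

Let $P$ be the rotation $e_1\mapsto e_2\mapsto e_3\mapsto e_1$.

\begin{definition}[Path Types]
A path from the origin is \emph{gradual} if it consists of linear segments, each of which lies, apart from its initial point, in the relative interior of a face, and the dimensions of these faces strictly increase. A \emph{classic spiral} leaves the origin along the linear segments joining the successive points
\[
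\dots,\ k^3Q^3u,\ k^2Q^2u,\ kQu,\ u,
\]
where $u\ne0$ is on an axis, $0<k<1$, and $Q$ is $P$ or $P^{-1}$. It may stop partway along its last segment.
\end{definition}

\section{Optimal Path Preliminaries}\label{sec:prelim}

A linear change of time replaces $\theta_0$ by $-1$ and divides all costs by $|\theta_0|$. Exchanging the first two coordinates exchanges $r_1$ and $r_2$. Neither operation affects the path types, so from now on
\[
\theta=-\one,\qquad r_1\ge r_2\ge0,\qquad s=r_1+r_2<2 .
\]
In particular $r_2<1$ and $r_1r_2<1$, and the two cases of Theorem~\ref{thm:main} are $r_1\le1$ and $r_1>1$.

Feasible triples can be cut and concatenated, after adding constants to $x$ and $y$, and their costs add. Since $PR=RP$, rotating a triple preserves feasibility and cost. For $k>0$ the scaled triple $k(x,y,z)(t/k)$ is feasible, and its cost is $k$ times the original one.

For $\xi\in\R^3$, put
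\[
h(\xi)=\sqrt3\,\|\xi\|+\one\cdot\xi .
\]
This function is non-negative, subadditive, and positively homogeneous, and it vanishes only on multiples of $\one$. Integrating the inequality $\frac12\|\dot x+\one\|^2=\frac12(\|\dot x\|^2+3)+\one\cdot\dot x\ge h(\dot x)$ gives
\begin{equation}\label{eq:direct}
\frac12\int_{t_1}^{t_2}\|\dot x+\one\|^2\,dt\ \ge\ h\bigl(x(t_2)-x(t_1)\bigr),
\end{equation}
with equality when $x$ is linear with speed $\sqrt3$.

\section{A Linear Lower Bound}\label{sec:bound}

For each dimension $d=1,2,3$ we choose one face of that dimension, described by its set $K_d$ of vanishing coordinates, together with a constant $c_d>0$ and a vector $p^d$. With $D=1+s+s^2-r_1r_2$, these are
\[
\begin{array}{lll}
K_1=\{1,2\},\quad & c_1=\dfrac{2(1-r_1r_2)}{D},\quad & p^1=\dfrac2D\,(r_1^2-r_2,\ r_2^2-r_1,\ 1-r_1r_2)',\\[3mm]
K_2=\{2\}, & c_2=\dfrac{2(2-s)}{2+s^2}, & p^2=c_2\,(1,\,-s,\,1)',\\[3mm]
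K_3=\emptyset, & c_3=2, & p^3=(2,2,2)'.
\end{array}
\]
They are found by solving the equations \eqref{eq:p} below. Set $c=\min(c_1,c_2,c_3)$. The next lemma is a direct calculation, written out in the Appendix.

\begin{lemma}\label{lem:alg}
For $d=1,2,3$, the vector $p=p^d$ satisfies
\begin{equation}\label{eq:p}
\|p\|^2=2\,\one\cdot p,\qquad p\cdot R_i=0\ \ (i\in K_d),\qquad p_j=c_d\ \ (j\notin K_d).
\end{equation}
If $r_1\le1$ then $c=c_1$, and if $r_1>1$ then $c=c_2<c_1$.
\end{lemma}

The main step is to show that raising $\one\cdot z$ inside a face of dimension $d$ costs at least $c_d$ per unit.

\begin{lemma}[The Lower Bound]\label{lem:bound}
Every feasible triple on $[0,T]$ has cost at least $c\,\one\cdot(z(T)-z(0))$.
\end{lemma}

\begin{proof}
We first check that $y$, and hence $z$, is absolutely continuous. If $z_i$ has no zero in $[t_1,t_2]$, then $y_i$ is constant there. Otherwise let $\tau$ be its last zero in this interval. Since $z_i(\tau)\le z_i(t_1)$ and $R$ has non-negative entries and unit diagonal,
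\[
y_i(t_2)-y_i(t_1)=y_i(\tau)-y_i(t_1)\le x_i(t_1)-x_i(\tau)\le\int_{t_1}^{t_2}|\dot x_i|\,dt .
\]

It therefore suffices to prove $c\,\one\cdot\dot z\le\frac12\|\dot x+\one\|^2$ at each $t\in(0,T)$ where $x$ and $y$ are differentiable. Let $K=\{i:z_i(t)=0\}$. For $i\in K$ we have $\dot z_i(t)=0$, because $z_i$ has a minimum at $t$. For $j\notin K$ we have $\dot y_j(t)=0$. If $K=\{1,2,3\}$, then $\dot z(t)=0$ and there is nothing to prove. Otherwise, after a rotation, $K=K_d$ for some $d$. With $p=p^d$, the equations \eqref{eq:p} give $c_d\,\one\cdot\dot z=p\cdot\dot z=p\cdot\dot x$ and, on expanding the squares,
\begin{equation}\label{eq:square}
\tfrac12\|\dot x+\one\|^2=c_d\,\one\cdot\dot z+\tfrac12\|\dot x+\one-p^d\|^2 .
\end{equation}
Thus $c\,\one\cdot\dot z\le(c/c_d)\,\frac12\|\dot x+\one\|^2\le\frac12\|\dot x+\one\|^2$.
\end{proof}

Call a triple \emph{tight} if equality holds in Lemma~\ref{lem:bound}. A tight triple starting at the origin is optimal. Identity \eqref{eq:square} tells us how to look for one: stay in the face with $c_d=c$ and take $\dot x=p^d-\one$. Before doing so, we reduce the theorem to terminal points on the boundary.

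\begin{lemma}\label{lem:interior}
For each interior point $v$ there is a boundary point $b$ such that any optimal path to $b$, followed by the segment from $b$ to $v$, is an optimal path to $v$.
\end{lemma}

\begin{proof}
Appending an unreflected segment at speed $\sqrt3$ shows that $I(w)\le I(u)+h(w-u)$ for all $u,w\in\R^3_+$. Hence $I$ is finite and continuous. Since $I(b)\ge c\,\one\cdot b$, the function $b\mapsto I(b)+h(v-b)$ attains a minimum on the boundary of the octant. Any path from the origin to $v$ has a last boundary point, after which $y$ is constant. By \eqref{eq:direct}, its cost is at least this minimum.
\end{proof}

\section{Results for Gradual Paths}\label{sec:gradual}

In this section $r_1\le1$, so that $c=c_1$. We treat the axes first and then the two-dimensional faces.

\begin{lemma}\label{lem:axis}
Every point $u$ on an axis can be reached along that axis at cost $c\,\one\cdot u$, and this path is optimal.
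\end{lemma}

\begin{proof}
Take $\dot x=p^1-\one$ and $\dot y=(\eta_1,\eta_2,0)'$, and solve the two linear equations $\dot z_1=\dot z_2=0$. The solution, computed in the Appendix, is
\begin{equation}\label{eq:eta}
\eta_1=\frac{f(r_1,r_2)}{(1-r_1r_2)D},\qquad \eta_2=\frac{f(r_2,r_1)}{(1-r_1r_2)D},
\end{equation}
where $f(a,b)=(1+b)(1-b)^2+(1-a)(a+3b+ab+b^2)$. Both rates are non-negative, because $r_1,r_2\in[0,1]$. By \eqref{eq:p}, $c\,\dot z_3=p^1\cdot\dot x=\frac12\|p^1\|^2$, which is positive and equals the cost per unit time. The triple is therefore feasible and tight, and it reaches every point of the third axis. Rotation gives the other axes.
\end{proof}

\begin{lemma}[The Projection Lemma]\label{lem:face}
Every point $v$ in the relative interior of a two-dimensional face has a gradual optimal path.
\end{lemma}

\begin{proof}
By rotation, assume $v\in F_1$. Let $u$ lie on one of the two axes of $F_1$, and let $\eta\ge0$. We can go from $u$ to $v$ inside $F_1$ by letting $y_1$ increase linearly by $\eta$ while $x$ moves linearly by $v-u-\eta R_1$ at speed $\sqrt3$. Preceded by the path of Lemma~\ref{lem:axis}, this gives a gradual path of cost
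\[
g(u,\eta)=c\,\one\cdot u+h(v-u-\eta R_1).
\]
The function $g$ is continuous. It is at least $c\,\one\cdot u$, and at least $\eta\,h(-R_1)-h(u-v)$, where $h(-R_1)>0$ because $r_2<1$. Hence $g$ attains its minimum. It remains to show that any feasible triple from the origin to $v$ costs at least some value of $g$.

Given such a triple on $[0,T]$, let $\tau$ be the last time at which $z\in F_2\cup F_3$, and put $a=z(\tau)$ and $\xi=x(T)-x(\tau)$. By Lemma~\ref{lem:bound} and \eqref{eq:direct}, the triple costs at least
\[
c\,\one\cdot a+h(\xi).
\]
Project $a$ along $R_1$ onto the plane of $F_1$, obtaining $\bar a=a-a_1R_1\le a$, and let $w=v-\bar a$. Only $y_1$ can increase after time $\tau$, so
\[
w=\xi+\eta R_1,\qquad\text{where }\ \eta=a_1+y_1(T)-y_1(\tau)\ge0 .
\]
Since $\min(\bar a_2,\bar a_3)\le0<\min(v_2,v_3)$, the segment from $\bar a$ to $v$ meets an axis of $F_1$ at a point $u=v-\lambda w$ with $0<\lambda\le1$. The segment from $u$ to $v$, with $y_1$ increasing by $\lambda\eta$, costs $\lambda h(\xi)$. Lemma~\ref{lem:bound} applied to this segment gives $h(\xi)-c\,\one\cdot w\ge0$. Consequently
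\begin{align*}
g(u,\lambda\eta)&=c\,\one\cdot v+\lambda\bigl(h(\xi)-c\,\one\cdot w\bigr)\\
&\le c\,\one\cdot v+h(\xi)-c\,\one\cdot w\ =\ c\,\one\cdot\bar a+h(\xi)\ \le\ c\,\one\cdot a+h(\xi).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Lemmas~\ref{lem:axis} and~\ref{lem:face} cover the boundary. A gradual path to a boundary point remains gradual when a segment to an interior point is appended, so Lemma~\ref{lem:interior} covers the interior.
\end{proof}

\section{Optimal Spiral Paths}\label{sec:spiral}

We now take $r_1>1$, so that $c=c_2$. The tight motion takes place in a two-dimensional face, and we show that it leads from one axis to another.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Take $\dot x=p^2-\one$ and $\dot y=(1+sc)e_2$. Then $\dot z=(w_1,0,w_3)'$, where
\[
w_1=c(1+r_2s)-(1-r_2),\qquad w_3=c(1+r_1s)-(1-r_1).
\]
Since $2r_2\le s$ and $r_1>1$,
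\[
c(1+r_2s)\le c\,(1+s^2/2)=2-s<1-r_2 ,
\]
so $w_1<0$. By \eqref{eq:p}, $c(w_1+w_3)=p^2\cdot\dot x=\frac12\|p^2\|^2$, which is positive and equals the cost per unit time. Hence $k=-w_1/w_3$ lies in $(0,1)$, and these velocities define a tight triple in $F_2$ from $ke_1=kPe_3$ to $e_3$, of duration $1/w_3$.

Rotating and scaling gives, for each $n\ge0$, a tight segment from $k^{n+1}P^{n+1}e_3$ to $k^nP^ne_3$ of duration $k^n/w_3$. The durations are summable, the velocities $\dot x$ and $\dot y$ are bounded, and the endpoints tend to the origin. The segments therefore join into a feasible triple on a finite time interval, whose path is a classic spiral from the origin to $e_3$. Its cost per unit time is $c\,\one\cdot\dot z$ almost everywhere, so every initial portion is tight, and thus optimal.

The segment from $ke_1$ to $e_3$ meets every ray from the origin in $F_2$. Hence every nonzero boundary point lies on a rotated and scaled copy of this spiral. Lemma~\ref{lem:interior} gives the statement for interior points.
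\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cost}]
In both cases a tight triple reaches $e_j$, so $I(e_j)=c$; undoing the change of time supplies the factor $|\theta_0|$. A gradual path to $e_j$ stays on the axis, so by \eqref{eq:square} it costs at least $c_1$. In case (b), $c_1>c$.
\end{proof}

For the example in Section 10 of \cite{lh}, where $r_1=3/2$ and $r_2=0$, we get $c_1=8/19$, $w_1=-13/17$, and $w_3=43/34$. The optimal spiral to $e_3$ has shrink factor $k=26/43\approx0.6047$ and cost $4/17\approx0.2353$. This corrects the values $0.5363$ and $0.2384$ in the arXiv version of \cite{lh}, which belong to a slightly more expensive spiral.

\section{Conclusions}

For the data considered here, the choice between gradual and spiral paths comes down to comparing two numbers: the unit cost $c_1$ of raising the sum of the coordinates on an axis, and the unit cost $c_2$ on a two-dimensional face. Stability of the SRBM requires only $\theta_0<0$ and $-1<r_1+r_2<2$ \cite[Section 5]{lh}, so stable data with a negative entry in $R$ remain to be treated. There the inequality $\bar a\le a$ in the Projection Lemma can fail, and for $s<0$ we have $c_3<c_2$. We have also not considered covariance matrices other than the identity.

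\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:alg}]
The last equation in \eqref{eq:p} holds by definition, and the case $d=3$ is immediate. For $d=2$, we have $p^2\cdot R_2=c_2(r_2-s+r_1)=0$ and
\[
\|p^2\|^2=c_2^2(2+s^2)=2c_2(2-s)=2\,\one\cdot p^2 .
\]
For $d=1$, we have $p^1=2n/D$, where $n=R_1\times R_2$ is orthogonal to $R_1$ and $R_2$. Put $N=\|R_1\|^2=\|R_2\|^2=1+r_1^2+r_2^2$ and $M=R_1\cdot R_2=s+r_1r_2$. Then $D=N+M$ and $\one\cdot n=N-M$. Hence $\|n\|^2=N^2-M^2=D\,\one\cdot n$, which says that $\|p^1\|^2=2\,\one\cdot p^1$.

Finally, $c_2\le2=c_3$ because $s\ge0$, and $c_2-c_1$ has the sign of
\[
(2-s)D-(1-r_1r_2)(2+s^2)=s-s^3+r_1r_2(s+s^2)=s(1+s)(1-r_1)(1-r_2).
\]
As $r_2<1$, this is non-negative when $r_1\le1$ and negative when $r_1>1$.
\end{proof}

\begin{proof}[Verification of \eqref{eq:eta}]
With $p=p^1$, the equations $\dot z_1=\dot z_2=0$ read
\[
\eta_1+r_2\eta_2=1-p_1,\qquad r_1\eta_1+\eta_2=1-p_2 .
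\]
Their determinant is $1-r_1r_2>0$, and eliminating $\eta_2$ gives
\begin{align*}
(1-r_1r_2)D\,\eta_1&=(1-r_2)D-2(r_1^2-r_2)+2r_2(r_2^2-r_1)\\
&=1+r_1+2r_2-r_1^2-2r_1r_2-r_1^2r_2-r_1r_2^2+r_2^3\ =\ f(r_1,r_2).
\end{align*}
Exchanging $r_1$ and $r_2$ exchanges $p_1$ with $p_2$, and hence $\eta_1$ with $\eta_2$. This gives the second formula.
\end{proof}

\end{document}
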